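# Recognizing Rips–Sela JSJ decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso gave a sufficient condition for a Quadratic Baumslag–Solitar (QBS) graph to be a Rips–Sela JSJ decomposition. We give a necessary and sufficient condition, and extend it to all cyclic splittings of finitely generated one-ended groups. The main ingredient is an exact criterion for unfoldedness. We also prove that a universal QBS graph encodes every splitting over subgroups not containing $F_2$, and we construct Rips–Sela decompositions of QBS groups in polynomial time. Finally, for any one-ended group, a two-ended edge group that is elliptic in all two-ended splittings is elliptic in all splittings over subgroups not containing $F_2$.

## 1. Introduction

### 1.1 Definitions

Actions on trees are simplicial and without inversions. A subgroup is *elliptic* if it fixes a vertex. A group is *small* if it does not contain the free group $F_2$. It is $\mathrm{VPC}_n$ if it is virtually polycyclic of Hirsch length $n$. Thus $\mathrm{VPC}_0$ means finite and $\mathrm{VPC}_1$ means two-ended.

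A *$\mathbb Z$-splitting* of $G$ is a finite graph of groups $\Gamma$ with fundamental group $G$ and infinite cyclic edge groups. Each edge has two half-edges $h,\bar h$, and a half-edge $h$ at $v$ gives an *incident edge group* $G_h\le G_v$. We call $\Gamma$ *minimal* if its Bass–Serre tree has no leaf, and *reduced* if $G_h=G_v$ happens only for loops. Reduced implies minimal.

*Orbifolds* are compact, connected, 2-dimensional, and have only cone singularities. Annuli and Möbius bands are understood to have no cone points. An *essential curve* is a two-sided simple closed curve in the interior, avoiding the cone points, that cuts off neither an annulus nor a disc with at most one cone point.

A vertex $v$ is *QH* if $G_v$ is identified with $\pi_1\Sigma$ for an orbifold with $\chi(\Sigma)<0$, each incident edge group is conjugate into a boundary subgroup, and each boundary component receives at least one half-edge. It is *rigid* if $G_v$ does not split over $\mathbb Z$ relative to the incident edge groups, that is, with those groups elliptic. It is *cyclic* if $G_v\cong\mathbb Z$. The *label* of a half-edge $h$ is the index of $G_h$ in $G_v$ at a cyclic vertex, and in the boundary subgroup at a QH vertex.

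A *QBS graph* is a $\mathbb Z$-splitting in which every vertex is cyclic, or QH with $\Sigma$ a surface. This includes the graphs of [Al], which have exactly one half-edge per boundary component. If all vertices are cyclic, it is a *GBS graph*.

We say that $\Gamma$ is *universal for* a $G$-tree $T'$ if cutting its QH orbifolds along some disjoint essential curves yields a splitting whose vertex groups are all elliptic in $T'$. It is *universal* if this holds for the tree of every $\mathbb Z$-splitting of $G$.

For an edge $e$, let $\Gamma_e$ be obtained by collapsing all other edges. Let $h$ be a half-edge of $e$, let $H$ be the vertex group of $\Gamma_e$ at $h$, and put $E=G_h$. We say that $\Gamma$ *unfolds at $h$* if
$$H=E*_C B\qquad\text{with } C\subsetneq E, \tag{1}$$
where, if $e$ is non-separating, $G_{\bar h}$ is conjugate in $H$ into $B$. This says exactly that $\Gamma_e$ is obtained by a fold from a splitting over $C$ [Al, §2.2]. We call $\Gamma$ *unfolded* if it unfolds at no half-edge.

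Following [Al, Corollary 2.15], a *Rips–Sela JSJ decomposition* [RS] of a one-ended group is a reduced, unfolded, universal $\mathbb Z$-splitting.

Guirardel and Levitt [GL] use a different notion. Let $\mathcal A$ be a class of subgroups closed under conjugation and passing to subgroups. A tree with edge stabilizers in $\mathcal A$ is *universally elliptic* if these stabilizers are elliptic in every such tree. It is a *JSJ tree over $\mathcal A$* if, moreover, its vertex stabilizers are elliptic in every universally elliptic tree.

### 1.2 Previous results

Forester [Fo, Theorem 2.15, Proposition 2.17] proved that a reduced, unfolded GBS graph whose tree is not a point or a line is a Rips–Sela JSJ decomposition. He showed that a GBS graph is unfolded if all labels exceed 1, and remarked that his trees are also JSJ decompositions over slender groups.

Alonso [Al, Theorem 1.1] proved that a reduced QBS graph is a Rips–Sela JSJ decomposition under two hypotheses: all labels exceed 1, and each GBS component is reduced with tree neither a point nor a line. His general criterion for unfoldedness [Al, Theorem 4.2] again requires every edge inclusion to be proper.

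More is known for the Guirardel–Levitt notion. Building on the general theory [FP, GL], Cashen and Martin [CM, Definition 2.7] give a local description of JSJ decompositions of finitely presented one-ended groups over two-ended subgroups. There are algorithms for hyperbolic groups [Ba], for hyperbolic graphs of free groups in doubly exponential time [SK], and for large classes of graphs of groups with cyclic edge groups [ACK, Proposition 2.23]. This notion is invariant under elementary deformations. Unfoldedness is not, so these results do not recognize Rips–Sela decompositions.

### 1.3 Results

A half-edge at a QH vertex is *plain* if it has label 1 and is the only half-edge attached to its boundary component.

**Theorem A.** *A reduced QBS graph $\Gamma$ with at least one edge is a Rips–Sela JSJ decomposition if and only if none of the following occurs.*

- **(A1)** *Both half-edges of some edge are plain half-edges at surface vertices.*
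- **(A2)** *Some edge has a plain half-edge at a surface vertex, and label 2 at a cyclic vertex of valence one.*
- **(A3)** *$\Gamma$ is a one-edge GBS graph: a loop with labels $(1,1)$ or a segment with labels $(2,2)$.*
- **(A4)** *At some cyclic vertex, one half-edge has label 1 and the labels of all the others have a common divisor greater than 1.*

*More precisely, $\Gamma$ is unfolded if and only if (A4) does not occur, and universal if and only if none of (A1)–(A3) occurs. In the latter case $\Gamma$ is universal for every tree with small edge stabilizers. It is then also a Guirardel–Levitt JSJ decomposition over every class $\mathcal A$ of small subgroups containing the cyclic ones.*

If all labels exceed 1, only the Klein bottle segment $(2,2)$ is excluded. So Theorem A contains Alonso's theorem, and shows that his second hypothesis is needed only to exclude that one graph. As an example covered by neither [Fo] nor [Al], the defining graph of
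$$\langle a,b,t\mid tat^{-1}=a^n,\ a^k=b^l\rangle,\qquad n\ge 1,\ k,l\ge2,$$
is a Rips–Sela JSJ decomposition exactly when $\gcd(n,k)=1$.

The general statement needs two more notions. Call a vertex *flat* if it is of one of these types:

- cyclic, with exactly two half-edges, both of label 1 (an *annular* vertex);
- cyclic, with exactly one half-edge, of label 2;
- with group $\mathbb Z/2*\mathbb Z/2$ and exactly one half-edge, whose group has index 2.

These correspond to an annulus, a Möbius band, and a disc with two cone points of order 2. Half-edges at flat vertices are also called *plain*. A *chain* is a class of edges for the equivalence relation generated by sharing an annular vertex. A **seam** is a chain all of whose half-edges are plain.

Let $h$ be a half-edge at $v$ of an edge $e$. A **funnel at $h$** consists of a prime $p$ and a subtree $\Delta\subset\Gamma$, containing $v$ but not $e$, such that:

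- **(F1)** all vertices of $\Delta$ are cyclic;
- **(F2)** $h$ has label 1, and each edge of $\Delta$ has label 1 at its end farther from $v$;
- **(F3)** $p$ divides the label of every half-edge at a vertex of $\Delta$, other than $h$ and the half-edges of edges of $\Delta$.

**Theorem B.** *Let $\Gamma$ be a minimal $\mathbb Z$-splitting of a finitely generated one-ended group.*

1. *$\Gamma$ is universal if and only if every vertex is rigid or QH and there is no seam.*
2. *Suppose every vertex is rigid or QH. Then $\Gamma$ unfolds at $h$ if and only if there is a funnel at $h$.*

*Consequently, $\Gamma$ is a Rips–Sela JSJ decomposition if and only if it is reduced, every vertex is rigid or QH, there is no seam, and (A4) does not occur.*

Torsion is allowed, and finite presentability is not assumed. Parts (1) and (2) do not assume that $\Gamma$ is reduced, so they also apply with the weaker notion of reducedness used in [RS].

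The passage from cyclic to small edge groups in Theorem A reflects a general fact.

**Theorem C.** *Let $n\ge1$. Suppose $G$ splits over a $\mathrm{VPC}_n$ subgroup $C$ and does not split over any $\mathrm{VPC}_{n-1}$ subgroup. If $C$ is non-elliptic in some $G$-tree with small edge stabilizers, then it is non-elliptic in a $G$-tree each of whose edge stabilizers is $\mathrm{VPC}_n$ or an ascending HNN extension of a $\mathrm{VPC}_{n-1}$ group.*

*In particular, suppose a one-ended group splits over a two-ended subgroup $C$ that is elliptic in all splittings over two-ended subgroups. Then $C$ is elliptic in all splittings over small subgroups.*

**Theorem D.** *There is a polynomial-time algorithm which, given a minimal QBS graph with at least one edge and labels written in binary, returns either a Rips–Sela JSJ decomposition of its group $G$, or an integer $n$ with $G\cong BS(1,n)$.*

**What is new.** To my knowledge, the following are new:

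- the exact unfoldedness criterion, even for GBS graphs, and the resulting characterizations of Rips–Sela decompositions;
- the statements about arbitrary small edge groups in Theorems A and C, where [FP] treats slender ones;
- Theorem D.

Theorem B(1) is the counterpart for $\mathbb Z$-splittings of the description in [CM], and I claim no novelty for it when $G$ is finitely presented and torsion-free. The proofs below use no JSJ existence theorem.

**Standard facts.** We use Bass–Serre theory [Se] and Stallings' theorem on ends freely. "Splits" means splits nontrivially as an amalgam or HNN extension. A group acting on a tree without a fixed point splits over some edge stabilizer, relative to all elliptic subgroups, provided the group is finitely generated or there are finitely many edge orbits. Vertex groups of a $\mathbb Z$-splitting of a finitely generated group are finitely generated.

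We also use *refinement*. A splitting of $G_v$ over $D$ relative to the incident edge groups can be inserted at $v$. Collapsing the old edges then gives a splitting of $G$ over $D$, in which the non-elliptic subgroups of $G_v$ remain non-elliptic.

## 2. Two lemmas on orbifolds

Both lemmas are classical; see [GL, §5]. We include proofs of the forms we need.

**Lemma 2.1.** *Let $\chi(\Sigma)<0$, and let $\pi_1\Sigma$ act on a tree $T'$ with elliptic boundary subgroups. There is a finite, possibly empty, family of disjoint essential curves, each fixing an edge of $T'$, such that the group of each complementary piece is elliptic. Each boundary subgroup lies in a non-cyclic elliptic subgroup.*

*Proof.* Triangulate $\Sigma$ with the cone points among the vertices. Map the vertices of the universal cover equivariantly to vertices of $T'$, constantly on each boundary line. This is possible because finite subgroups and boundary subgroups are elliptic. Extend equivariantly over edges and triangles, transversely to the midpoints of the edges of $T'$.

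The preimage of the midpoints projects to finitely many disjoint two-sided simple closed curves, avoiding the boundary and the cone points. Each curve fixes an edge of $T'$. The image in $\pi_1\Sigma$ of the group of each complementary piece fixes a vertex.

Discard the inessential curves, innermost first. Each step adds to a piece either a boundary collar or a disc with at most one cone point, so it does not change the image of that piece's group.

Finally, a piece meeting $\partial\Sigma$ is either $\Sigma$ itself, or has at least two boundary components and is not an annulus. It therefore has negative Euler characteristic and non-cyclic group. ∎

**Lemma 2.2.** *If $c$ is an essential curve in an orbifold $\Sigma$, then $c$ is hyperbolic in some splitting of $\pi_1\Sigma$ over $\mathbb Z$ relative to the boundary subgroups.*

*Proof.* Cut $\Sigma$ along $c$. If $c$ is non-separating, choose an embedded arc joining the two copies of $c$. If $c$ separates, choose on each side an embedded arc with both ends on $c$ that does not cut off a disc without cone points. Such arcs exist because neither side is an annulus or a disc with at most one cone point. In both cases the arcs avoid the cone points, and each lift of an arc to the universal cover of its piece joins two distinct boundary lines.

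Match the endpoints to obtain a simple closed curve $d$. If $d$ is one-sided, replace it by the boundary of a regular neighbourhood, which consists of parallel copies of the same arcs.

A lift of $d$ traces a bi-infinite path without backtracking in the tree dual to the lifts of $c$. Thus $d$ has infinite order, and a lift of $d$ meets a lift of $c$ at most once. It follows that a lift of $c$ traces a line in the tree dual to the lifts of $d$, and $c$ translates this line. This tree gives the required splitting. ∎

## 3. Comparing two trees

This section uses a version of the core of a product of trees, due to Fujiwara and Papasoglu [FP]. The link between free faces of such a core and splittings over smaller groups appears in [DF] and [To].

Fix $n\ge 1$. Let $T$ be a $G$-tree with no leaves, finitely many edge orbits, and $\mathrm{VPC}_n$ edge stabilizers. Assume:

> **(N)** No vertex stabilizer splits over a $\mathrm{VPC}_{n-1}$ subgroup relative to its incident edge groups.

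By refinement, (N) holds if $G$ does not split over a $\mathrm{VPC}_{n-1}$ subgroup.

Let $T'$ be any $G$-tree. If the stabilizer $G_\varepsilon$ of an edge $\varepsilon$ of $T$ is not elliptic in $T'$, then it preserves a unique line $A_\varepsilon\subset T'$, because it is virtually polycyclic. It acts cocompactly on this line with $\mathrm{VPC}_{n-1}$ point stabilizers. Its finite-index subgroups have the same invariant line.

For an edge $m$ of $T'$, define the forest
$$T_m=\bigcup\{\varepsilon : G_\varepsilon\text{ is not elliptic in }T'\text{ and } m\subset A_\varepsilon\}\subset T .$$

**Lemma 3.1.** *Let $K$ be a component of $T_m$, and let $L$ be its stabilizer in $G_m$.*

- *(a) $L$ acts on $K$ with finitely many edge orbits and $\mathrm{VPC}_{n-1}$ edge stabilizers.*
- *(b) $K$ has no leaves.*
- *(c) If $G_m$ is small, then $L$ is $\mathrm{VPC}_n$ or an ascending HNN extension of a $\mathrm{VPC}_{n-1}$ group. If also $n=1$, then $K$ is a line and $L$ is two-ended.*

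*Proof.* (a) There are finitely many $G$-orbits of pairs $(\varepsilon,m')$ with $m'$ an edge of $A_\varepsilon$. Hence $G_m$ has finitely many orbits of edges in $T_m$. An element of $G_m$ taking an edge of $K$ into $K$ lies in $L$. The stabilizer in $L$ of an edge $\varepsilon$ of $K$ is $G_\varepsilon\cap G_m$, which is $\mathrm{VPC}_{n-1}$.

(b) Suppose that $\varepsilon$ is the only edge of $T_m$ at a vertex $v$, and put $H=G_v$. For $g\in H$, the edge $gm$ lies on $A_\eta$ for exactly one edge $\eta$ at $v$, namely $\eta=g\varepsilon$.

Let $Z$ be the $H$-tree obtained from $T'$ by collapsing all edges outside $Hm$. For $\eta\in H\varepsilon$, the image of $A_\eta$ in $Z$ is a line $\bar A_\eta$, and every edge of $Z$ lies on exactly one of these lines. If $\eta$ is an edge at $v$ outside $H\varepsilon$, then $G_\eta$ is elliptic in $Z$.

For each $\eta\in H\varepsilon$, delete the edges of $\bar A_\eta$ and join all its vertices to a new vertex $x_\eta$. The result is an $H$-tree, the skeleton of a transverse covering as in [Gu]. It has finitely many edge orbits. Its edge stabilizers are stabilizers in $G_\eta$ of vertices of $\bar A_\eta$, so they are $\mathrm{VPC}_{n-1}$. Every incident edge group of $H$ is elliptic in it.

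By (N), $H$ fixes a vertex of this tree. That vertex is not a vertex of $Z$, since $G_\varepsilon$ is not elliptic in $Z$. So it is some $x_\eta$, which gives $H\varepsilon=\{\varepsilon\}$ and $H=G_\varepsilon$.

Every edge at $v$ now has stabilizer of finite index in $G_\varepsilon$, since the Hirsch lengths agree. So every edge at $v$ lies in $T_m$. Thus $v$ is a leaf of $T$, a contradiction.

(c) The tree $K$ has no proper $L$-invariant subtree. Indeed, the distance to such a subtree would be bounded by (a), and a farthest vertex would be a leaf. So the action is cocompact without fixed point, and $L$ contains a hyperbolic element. Since $L$ is small, it preserves a line or fixes an end [CuM, §2]. If it preserves a line, that line is $K$, and $L$ is $\mathrm{VPC}_n$ by (a).

Suppose $L$ fixes an end. Its elliptic elements form a normal subgroup $N$, and $L=N\rtimes\langle t\rangle$ with $t$ translating towards the end. Let $f$ be an edge on the axis of $t$. The groups $t^kL_ft^{-k}$ increase with $k$, and their union is $N$. So $L$ is an ascending HNN extension of $L_f$.

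If $n=1$, these groups are finite of equal order, so they all equal $N$. Then $L$ preserves the axis of $t$, and we are in the first case. ∎

**Proof of Theorem C.** Let $T$ be the tree of the splitting over $C$. Let $T'$ be a tree with small edge stabilizers in which $C$ is not elliptic. Then $A_\varepsilon$ is defined for every edge of $T$. Consider the $G$-invariant square complex
$$X=\big(V(T)\times T'\big)\ \cup\ \bigcup_{\varepsilon}\,(\varepsilon\times A_\varepsilon)\ \subset\ T\times T'.$$
It is a tree of spaces with contractible vertex and edge spaces, so it is simply connected.

A *wall* is a set $K\times\{\text{midpoint of }m\}$, where $m$ is an edge of $T'$ and $K$ is a component of $T_m$. Walls are connected and have pairwise disjoint open product neighbourhoods $K\times\operatorname{int}(m)$. Since $X$ is simply connected, the graph $S$ dual to the walls is a tree.

The group $G$ acts on $S$ without inversions and with finitely many edge orbits. The edge stabilizers are the groups $L$ of Lemma 3.1(c).

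Let $\varepsilon$ be an edge with stabilizer $C$, and let $v$ be an endpoint. The line $\{v\}\times A_\varepsilon$ crosses one wall in each of its edges. These walls are distinct, since they lie over distinct edges of $T'$. So $A_\varepsilon$ embeds $C$-equivariantly in $S$, and $C$ is not elliptic in $S$.

When $n=1$, the edge stabilizers of $S$ are two-ended. This gives the last assertion. ∎

## 4. Universality

In this section and the next, $G$ is finitely generated and one-ended, and $\Gamma$ is a minimal $\mathbb Z$-splitting with tree $T$. Section 3 applies with $n=1$.

**Lemma 4.1.** *Let $T'$ be a $G$-tree whose edge stabilizers are small and have no element of order 2. Let $h$ be a half-edge at a rigid or QH vertex $v$. If $G_h$ is not elliptic in $T'$, then $h$ is plain.*

*Proof.* **Suppose $v$ is QH.** Let $P$ be the boundary subgroup containing $G_h$. Add a vertex $w$ with group $P$, joined to $v$ by an edge with group $P$. Move to $w$ all half-edges attached to this boundary component. The result is another minimal $\mathbb Z$-splitting of $G$.

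All edges at a lift of $w$ have commensurable stabilizers, and hence the same line in $T'$. By Lemma 3.1(c), applied to the new splitting, this lift has valence 2. Its valence is also 1 plus the sum of the labels of the moved half-edges. So $h$ is the only moved half-edge, and its label is 1.

**Suppose $v$ is rigid.** It suffices to show that $v$ is flat or QH. Lift $v$ and $h$ to $T$, put $H=G_v$, and choose an edge $m$ on the line of $G_h$. By rigidity and (N), $H$ does not split over any cyclic group, finite or infinite, relative to its incident edge groups.

By Lemma 3.1(c), exactly two edges of $T_m$ meet $v$. The group $H\cap G_m$ permutes them freely, because $G_\varepsilon\cap G_m=1$ for every edge $\varepsilon$ of $T_m$. As $G_m$ has no element of order 2, we get $H\cap G_m=1$.

Collapse the edges of $T'$ outside $Hm$. This gives an $H$-tree $Z$ with one edge orbit and trivial edge stabilizers. So $Z$ is the Bass–Serre tree of a decomposition $H=A*B$ or $H=A*\langle t\rangle$.

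Let $c_1,\dots,c_r$ generate the groups of the half-edges of $\Gamma$ at $v$. Count the $H$-orbits of pairs $(\eta,m')$, where $\eta$ is an edge of $T$ at $v$ and $m'\in Hm$ lies on $A_\eta$. Fixing $m'=m$ gives 2. Fixing $\eta$ in each orbit instead gives the sum of the translation lengths of the $c_i$ in $Z$. Hence
$$\sum_i \ell_Z(c_i)=2 .$$

The $c_i$ of length zero are conjugate into $A$ or $B$. Up to conjugation, inversion, and replacing $t$ by an element of $tA$, the remaining $c_i$ fall into one of four cases. (A word $tata'$ is rewritten as $(ta)^2a^{-1}a'$.)

*Case 1: $H=A*B$, with one element $ab$, where $1\ne a\in A$ and $1\neq b\in B$.* The splitting $H=A*_{\langle a\rangle}(\langle a\rangle*B)$ is relative to the incident edge groups, so $A=\langle a\rangle$. Likewise $B=\langle b\rangle$.

Thus $H$ is the group of a disc with boundary $ab$ and two holes or cone points, corresponding to $a$ and $b$. If $a$ and $b$ both have order 2, there are no other half-edges and $v$ is flat. Otherwise the orbifold has $\chi<0$.

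*Case 2: $H=A*\langle t\rangle$, with two elements $t$ and $ta$, where $a\in A$.*

*Case 3: $H=A*\langle t\rangle$, with one element $t^2a$, where $a\in A$.*

We treat these two cases together. If $a=1$, the free product decomposition $A*\langle t\rangle$ is relative to the incident edge groups. So $A=1$ and $v$ is flat.

If $a\neq1$, the relative splitting $H=A*_{\langle a\rangle}(\langle a\rangle*\langle t\rangle)$ forces $A=\langle a\rangle$. Then $H$ is the group of an annulus (Case 2) or a Möbius band (Case 3) with one extra hole or cone point, corresponding to $a$. Again $\chi<0$.

*Case 4: $H=A*\langle t\rangle$, with one element $tat^{-1}b$, where $a,b\in A\setminus\{1\}$.* Then $H$ is an HNN extension of $A*\langle tat^{-1}\rangle$ over $\langle a\rangle$, in which all incident edge groups are elliptic. This is impossible.

In Cases 1–3 with $\chi<0$, every incident edge group is conjugate into a boundary subgroup. It remains to see that every boundary component receives a half-edge. Suppose $a$ has infinite order and its boundary component receives none. Then $H$ has the relative free splitting $\langle ab\rangle*\langle b\rangle$, $\langle t\rangle*\langle ta\rangle$ or $\langle t\rangle*\langle t^2a\rangle$, respectively. This is impossible, and the same argument applies to $b$ in Case 1. So $v$ is QH. ∎

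**Proposition 4.2.** *For an edge $e$ of $\Gamma$, consider the conditions:*

- *(i) $e$ lies in a seam;*
- *(ii) $G_e$ is non-elliptic in some $\mathbb Z$-splitting of $G$;*
- *(iii) $G_e$ is non-elliptic in some $G$-tree whose edge stabilizers are small and have no element of order 2.*

*Then (i) ⇒ (ii) ⇒ (iii). If every vertex is rigid or QH, all three are equivalent.*

*Proof.* Assume (i). Glue the orbifolds of the vertices of the seam along its edges. This gives an orbifold $\Sigma$ whose group is a vertex group of the splitting obtained by collapsing the seam. The glued boundary components carried no other half-edges, so the remaining incident edge groups lie in boundary subgroups of $\Sigma$.

The edge $e$ corresponds to a two-sided curve $c\subset\Sigma$. If $c$ separates, each side is a QH orbifold or a non-annular flat orbifold, with collars added. So $c$ is essential. Lemma 2.2 and refinement give (ii).

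Clearly (ii) implies (iii). Assume (iii), and that every vertex is rigid or QH. All edges in the chain of $e$ have conjugate groups, so all its half-edges are plain by Lemma 4.1. ∎

**Lemma 4.3.** *Suppose every vertex of $\Gamma$ is rigid or QH. Let $T'$ be a $G$-tree with cyclic edge stabilizers in which all edge groups of $\Gamma$ are elliptic. Then the rigid vertex groups are elliptic in $T'$, and $\Gamma$ is universal for $T'$.*

*Proof.* A non-elliptic rigid vertex group is finitely generated, so it would split over a cyclic group relative to its incident edge groups. This contradicts rigidity or (N). At a QH vertex, each boundary subgroup contains an edge group with finite index, so it is elliptic. Apply Lemma 2.1. ∎

**Proof of Theorem B(1).** Suppose $\Gamma$ is universal. Then its edge groups and its non-QH vertex groups are elliptic in every $\mathbb Z$-splitting of $G$. So the non-QH vertices are rigid, by refinement, and there is no seam, by Proposition 4.2. The converse follows from Proposition 4.2 and Lemma 4.3. ∎

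## 5. Unfoldings

**Proof of Theorem B(2).** Let $h$ be a half-edge of $e$ at $v$. Write $E=G_h$, and let $H$ be the vertex group of $\Gamma_e$ at $h$. Let $E^p$ denote the subgroup of index $p$ in $E$.

*A funnel gives an unfolding.* Let $(p,\Delta)$ be a funnel at $h$. By (F1) and (F2), collapsing $\Delta$ produces a vertex with group $E$. By (F3), every half-edge there other than $h$ has its group in $E^p$.

Attach a new vertex with group $E^p$ by an edge with group $E^p$, and move all these other half-edges to it. Now collapse every edge except $e$ and the new edge. This exhibits $H=E*_{E^p}B$, with $G_{\bar h}$ conjugate into $B$ when $e$ is non-separating.

*An unfolding gives a funnel.* The argument develops the idea of [Fo, Proposition 2.17] and [Al, Lemma 4.1].

Suppose (1) holds. Choose a prime $p$ with $C\le E^p$. Replacing $B$ by $E^p*_CB$, we may assume $C=E^p$. Let $Y$ be the Bass–Serre tree of $H=E*_CB$, and let $x$ be its vertex with stabilizer $E$. Refining $\Gamma_e$ by (1) gives a $\mathbb Z$-splitting of $G$, whose tree $R$ contains $Y$ as an $H$-invariant subtree.

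**Step 1: ellipticity.** The edge stabilizers of $R$ are conjugate into $E$, so they are elliptic in $T$. If an edge stabilizer of $T$ were non-elliptic in $R$, Lemma 3.1 would give a subgroup of an edge stabilizer of $R$ acting cocompactly on a line of $T$. This is impossible.

Lemmas 4.3 and 2.1 therefore apply to $R$. Rigid vertex groups of $\Gamma$ are elliptic in $R$. Each boundary subgroup of a QH vertex group lies in a non-cyclic subgroup of that vertex group which is elliptic in $R$. Note also that a subgroup of $H$ that is elliptic in $R$ is elliptic in $Y$, by projection.

**Step 2: pinned subgroups.** Call a subgroup *pinned* if it is contained in $E$ but not in $C$. Equivalently, it has finite index prime to $p$ in $E$. All edges of $Y$ at $x$ have stabilizer $C$, so a pinned subgroup fixes $x$ and no other point of $Y$. This has two consequences.

- **(P1)** A subgroup of $H$ that is elliptic in $Y$ and contains a pinned subgroup is itself pinned.
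- **(P2)** An element of $H$ conjugating a pinned subgroup to a pinned subgroup lies in $E$.

**Step 3: the subtree.** Lift $h$ to a half-edge $(\tilde v,\varepsilon)$ of $T$ with $G_\varepsilon=E$. Delete the interiors of all lifts of $e$, and let $T_H$ be the component containing $\tilde v$. Its stabilizer is $H$.

Let $F$ be the union of the fixed sets in $T_H$ of all pinned subgroups. Each of these sets is an $E$-invariant subtree containing $\tilde v$, so $F$ is one too.

We claim that $G_u$ is pinned for each vertex $u\in F$. Some pinned subgroup $D$ fixes $u$ together with an edge of $T$ at $u$. This edge is $\varepsilon$ if $u=\tilde v$, and the first edge from $u$ towards $\tilde v$ otherwise.

If $u$ were QH, then $D$ would lie in a boundary subgroup. By Step 1 it would lie in a non-cyclic subgroup of $H$ elliptic in $Y$, contradicting (P1). So $u$ is rigid, $G_u$ is elliptic in $Y$, and $G_u$ is pinned by (P1).

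Suppose $g\in G$ takes a vertex of $F$ to a vertex of $F$. Then $g$ preserves $T_H$, so $g\in H$, and $g\in E$ by (P2). Hence $\Delta=F/E$ embeds in $\Gamma$. It contains $v$ and not $e$. It is a tree, because $E$ fixes a vertex of $F$.

**Step 4: the funnel conditions.** Condition (F1) holds because pinned groups are infinite cyclic.

For $u\in F$ we have $G_u\le E$. In particular $G_{\tilde v}=E$, and $G_u$ fixes the whole path from $u$ to $\tilde v$. This gives (F2).

Take a half-edge as in (F3), and lift it to $(u,\eta)$ with $u\in F$. Then $\eta\not\subset F$ and $G_\eta\le G_u\le E$. We claim that $G_\eta$ is not pinned.

If $\eta\subset T_H$, this follows from the definition of $F$. Otherwise $(u,\eta)$ is a lift of $\bar h$. Then $e$ is non-separating, and $G_\eta$ is conjugate in $H$ into $B$. So it fixes a vertex of $Y$ other than $x$, and is not pinned.

Thus $p$ divides $[E:G_\eta]$ but not $[E:G_u]$. It therefore divides the label $[G_u:G_\eta]$, which proves (F3). ∎

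If $\Gamma$ is reduced, (F2) forces $\Delta=\{v\}$. A funnel then exists exactly when (A4) occurs. Together with part (1), this proves the last assertion of Theorem B.

## 6. QBS graphs

We first check one-endedness in our setting; compare [Al, Proposition 6.1] and [To].

**Lemma 6.1.** *The group $G$ of a minimal QBS graph with at least one edge is torsion-free and one-ended.*

*Proof.* The group is finitely generated and infinite, and it is torsion-free because its vertex groups are.

Suppose a vertex group acts on a tree with finite edge stabilizers and with elliptic incident edge groups. Then it fixes a point. At a cyclic vertex, this is because an incident edge group has finite index. At a surface vertex it follows from Lemma 2.1, since essential curves have infinite order. In particular (N) holds with $n=1$.

Now let $G$ act on a tree $T'$ with finite edge stabilizers. By Lemma 3.1(c), every $T_m$ is empty. So the edge groups are elliptic in $T'$, and hence so are the vertex groups.

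An infinite elliptic subgroup has a unique fixed point in $T'$. Stabilizers of adjacent vertices of $T$ therefore fix the same point. So all vertex stabilizers of $T$ have the same unique fixed point, and $G$ fixes it. By Stallings' theorem, $G$ is one-ended. ∎

**Proof of Theorem A.** Cyclic vertices are rigid, so Theorem B applies by Lemma 6.1. As noted in Section 5, funnels correspond to (A4).

If a reduced graph has an annular vertex, it is a single loop with labels $(1,1)$. Otherwise each chain is a single edge. Such an edge is a seam exactly when each end is a plain half-edge at a surface vertex or a Möbius vertex. So seams correspond to (A1)–(A3). This proves the criteria for unfoldedness and universality.

Assume there is no seam, and let $T'$ have small edge stabilizers. As $G$ is torsion-free, Proposition 4.2 shows that the edge groups of $\Gamma$ are elliptic in $T'$. So are the cyclic vertex groups and the boundary subgroups, which contain edge groups with finite index. By Lemma 2.1, $\Gamma$ is universal for $T'$.

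In particular $T$ is universally elliptic over $\mathcal A$. Let $T'$ be another universally elliptic tree over $\mathcal A$. If a surface vertex group were non-elliptic in $T'$, Lemma 2.1 would give an essential curve fixing an edge of $T'$. By Lemma 2.2 and refinement, this curve is hyperbolic in some $\mathbb Z$-splitting of $G$. This contradicts the universal ellipticity of $T'$. So all vertex groups of $\Gamma$ are elliptic in $T'$, and $T$ is a JSJ tree over $\mathcal A$. ∎

**Proof of Theorem D.** The input records the graph, the topological type of each surface, the boundary component to which each half-edge is attached, and the labels with signs. Repeat the first applicable step below.

1. If a non-loop edge has label 1 at a cyclic vertex $u$, collapse it. The other labels at $u$ are multiplied by the label at its opposite end.

2. If (A1) or (A2) occurs, collapse that edge by gluing the corresponding surfaces. Euler characteristics add, so the new vertex is QH. Its orientability is read from the pieces and the signs. The remaining labels are unchanged.

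3. If (A3) occurs, stop. The group is $\mathbb Z^2=BS(1,1)$ or the Klein bottle group $BS(1,-1)$.

4. Suppose (A4) occurs at $v$, with $G_v=\langle a\rangle$. The half-edge $h$ of label 1 belongs to a loop $e$ with labels $(1,n)$, since the graph is now reduced. If $e$ is the only edge, stop: $G\cong BS(1,\pm n)$.

   Otherwise let $d>1$ be the gcd of the labels at $v$ other than that of $h$. Attach a new vertex with group $\langle a^d\rangle$ by an edge with the same group. Move all half-edges at $v$ except $h$ to the new vertex, and collapse $e$. The result has the same underlying graph and again a loop with labels $(1,n)$, while all other labels at $v$ are divided by $d$. This is an induction move; see [CF].

Steps 1, 2 and 4 preserve the group and minimality. They also preserve the QBS property: in step 1, minimality gives another half-edge at $u$, so no boundary component is left unused.

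If no step applies and an edge remains, Theorem A shows that we have a Rips–Sela JSJ decomposition. If no edge remains, we have a single closed surface. This is reduced and unfolded, and it is universal by Lemma 2.1.

It remains to bound the running time. Let $N$ be the initial number of edges and $P$ the product of all initial labels. Identify the loop produced in step 4 with the loop it replaces. For a current vertex $w$, let $P_w$ be the product of the initial labels of all edges collapsed into $w$ by steps 1 and 2.

By induction, the label of a half-edge at $w$ divides its initial label times $P_w$. Hence every label divides $P$ throughout.

Steps 1 and 2 occur at most $N$ times in total. Step 4 at least halves the product of the current labels, which is at most $P^{2N}$. So it occurs at most $2N\log_2P$ times in a row. The running time is therefore polynomial. ∎

## 7. Sharpness

**Smallness cannot be dropped in Theorems A and C.** The defining graph of the trefoil group $\langle a,b\mid a^2=b^3\rangle$ is a Rips–Sela JSJ decomposition. The group is $F_2\rtimes\mathbb Z$, and $a^2$ is hyperbolic in the corresponding splitting over $F_2$.

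**Ascending HNN extensions are needed in Theorem C.** Let
$$G=\langle a,t\mid tat^{-1}=a^2\rangle\times\langle z\rangle .$$
It splits over $C=\langle a,z\rangle\cong\mathbb Z^2$. Being solvable of Hirsch length 3, it does not split over a two-ended group.

The element $a$ is elliptic in every $G$-tree, since it is conjugate to its square. If $z$ is hyperbolic, then $G$ acts on its axis by translations, and $[G,G]\cong\mathbb Z[1/2]$ fixes that axis. So $C$ is elliptic in every tree with virtually polycyclic edge stabilizers. It is not elliptic in the splitting over $BS(1,2)$ given by the projection to $\langle z\rangle$.

**The exception in Theorem D is necessary for $|n|\ge2$.** The group $BS(1,n)$ is then solvable and not virtually polycyclic. So each of its one-edge splittings over $\mathbb Z$ is a strictly ascending HNN extension of $\mathbb Z$, and unfolds with $B=C$ in (1). The trivial splitting is not universal. With the definition of folds in [Fo, Al], these groups therefore have no Rips–Sela JSJ decomposition. Forbidding $B=C$ in (1) would affect only these groups, since $B=C$ forces $H=E$.
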